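# A short proof of the Varagnolo–Vasserot equivalence, for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varagnolo and Vasserot proved that category $\mathcal O$ of the degenerate double affine Hecke algebra of type $A$, with parameter $h\notin\frac12\mathbb Z$, is equivalent to the category of finite-dimensional modules over the affine $q$-Schur algebra. They also proved a block-by-block version for the double affine Hecke algebra. We give a short elementary proof of both statements, valid for every $h\in\mathbb C$.

## 1. Statement and background

Let $n\ge2$ and $W=S_n$. Put
$$V=\{\mu\in\mathbb C^n:\textstyle\sum\mu_i=0\},\qquad T=\{m\in(\mathbb C^\times)^n:\prod m_i=1\},$$
with coordinates $\xi_i$ and $y_i$. Write $e(z)=\exp(2\pi\sqrt{-1}\,z)$, applied coordinatewise to vectors.

The affine Weyl group $\hat W=(V\cap\mathbb Z^n)\rtimes W$ acts on $V$. Given $\tau\in\mathbb C^\times$, it also acts on $T$, the translation $\beta$ acting as multiplication by $(\tau^{\beta_i})$. The affine roots are the functions $\alpha=\xi_i-\xi_j+k$ with $i\ne j$ and $k\in\mathbb Z$. Such a root is positive if $k>0$, or if $k=0$ and $i<j$. Put $y_\alpha=\tau^ky_i/y_j$. The roots of $W$ are those with $k=0$.

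We consider the degenerate double affine, the double affine and the affine Hecke algebra.

| case | algebra | $G$ | $X$ | $a_\alpha$ | $b_\alpha$ | $q$ |
|---|---|---|---|---|---|---|
| (a) | $\mathbf H'_h$ | $\hat W$ | $V$ | $\alpha$ | $\alpha+h$ | $1$ |
| (b) | $\mathbf H_{\zeta,\tau}$ | $\hat W$ | $T$ | $y_\alpha-1$ | $\zeta y_\alpha-1$ | $\zeta$ |
| (c) | $\underline{\mathbf H}_\zeta$ | $W$ | $T$ | $y_\alpha-1$ | $\zeta y_\alpha-1$ | $\zeta$ |

Write $a_i,b_i$ when $\alpha$ is the simple root $\alpha_i$. Each algebra is generated by $\mathbb C[X]$ and elements $t_i$, one for each simple reflection $s_i$ of $G$. The relations are the braid relations and
$$(t_i-q)(t_i+1)=0,\qquad t_if-s_i(f)t_i=\Big(\frac{b_i}{a_i}-1\Big)(f-s_i(f)).$$

Let $\mathcal O$ be the category of finitely generated modules that are locally finite over $\mathbb C[X]$. It is the direct sum, over the orbits $Gx\subset X$, of the subcategories $\mathcal O_x$ of modules whose generalized weights lie in $Gx$.

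For $J\subseteq\{1,\dots,n-1\}$ put $x_J=\sum_{w\in W_J}t_w$. Then $\underline{\mathbf H}_\zeta x_J$ is the module induced from the character $t_j\mapsto\zeta$ of the Hecke algebra of $W_J$. The *affine Schur algebra* is
$$\mathbf{Sc}_\zeta=\operatorname{End}_{\underline{\mathbf H}_\zeta}\Big(\bigoplus_J\underline{\mathbf H}_\zeta x_J\Big).$$
The ring $\mathbb C[T]^W$ is central in it. So the category $\mathbf{Sc}_\zeta\text{-mof}$ of finite-dimensional modules is the direct sum of the subcategories $\mathcal S_m(\zeta)$ of modules with generalized central character $Wm\in T/W$.

**Theorem.** *Let $h\in\mathbb C$ and $\lambda\in V$.*

1. *There is an equivalence $\mathcal O_\lambda(\mathbf H'_h)\simeq\mathcal S_{e(\lambda)}(e(h))$. Since $V/\hat W=T/W$, it follows that $\mathcal O(\mathbf H'_h)\simeq\mathbf{Sc}_{e(h)}\text{-mof}$.*
2. *Let $u\in\mathbb C^\times$ satisfy*
$$u(\lambda_i-\lambda_j+k)\notin\mathbb Z\setminus\{0\}\quad\text{for all }1\le i,j\le n\text{ and }k\in\mathbb Z+\mathbb Zh.\tag{$*$}$$
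*Then $\mathcal O_{e(u\lambda)}(\mathbf H_{e(uh),e(u)})\simeq\mathcal S_{e(\lambda)}(e(h))$.*

### Previous work

For $h\notin\frac12\mathbb Z$ this is [VV, Theorem 5.3], and $(*)$ is condition (2.5.1) there. That proof constructs a quotient functor by computing the monodromy of the trigonometric Knizhnik–Zamolodchikov connection at resonant parameters. It then shows that the functor is an equivalence by counting simple objects, using the geometric classifications in [Va1, Va2].

I know of no other written proof of the theorem, but later work provides algebraic substitutes for its ingredients. Liu [Li] gave an algebraic theory of the KZ functor. Webster described weight modules of rational Cherednik algebras by weighted KLR algebras [W3]. Weighted KLR algebras, quiver Schur algebras and completed affine Schur algebras are compared in [W1, W2, MS]. A proof along that route would pass through diagrammatic presentations, their basis theorems and several comparison theorems.

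### What is new

The proof below uses no monodromy, sheaf theory, KLR algebras, generators for the Schur algebra, or classification of simple modules. It also removes the restriction on $h$ in [VV].

The idea is to place both sides in one elementary category, that of *pairs* consisting of a module and a submodule over a commutative ring. Category $\mathcal O$ gives pairs attached to Hessenberg functions. The Schur algebra gives the pairs attached to parabolic subgroups. A rank-two decomposition, the *modular law*, shows that the two families have the same indecomposable summands.

Several ingredients come from elsewhere, although each is proved here in the form needed.

- Proposition 1 is a local form of the residue construction of Ginzburg, Kapranov and Vasserot [GKV]. See Crișan [Cr] for a formulation by two lattices.
- Completing along an orbit goes back to Lusztig [Lu] and to Drozd, Futorny and Ovsienko [DFO].
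- The modular law is due to Guay-Paquet [GP1]. Decompositions like Lemma 4 occur in other categories in [KL, PS, GP2].
- The combinatorial content of Proposition 5 is the case $q=1$ of a theorem of Abreu and Nigro [AN], who also noted the link with the Heisenberg relations.

We use two standard facts about Hecke algebras [Lu, Ch]. Both hold also when the parameter is a variable. First, the $t_w$, $w\in G$, form a basis over $\mathbb C[X]$ on either side. Second, $\underline{\mathbf H}_\zeta$ is the Iwahori–Hecke algebra of an extended affine Weyl group containing $W$. Apart from these, we need only basic algebra and basic properties of Coxeter groups.

## 2. Hecke algebras as endomorphisms of pairs

### Completions

Fix $h$ and $\lambda$. In the three cases take the parameters $h$, $(\zeta,\tau)=(e(uh),e(u))$ and $\zeta=e(h)$, and the orbits
$$\Lambda=\hat W\lambda,\qquad \Lambda=\hat We(u\lambda),\qquad \Lambda=We(\lambda).$$
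In case (b) we assume $(*)$.

Now replace the parameter $h$ or $\zeta$ by a variable $\mathbf h$ or $\boldsymbol\zeta$. Let $H$ be the resulting algebra, and let $S\subset H$ be $\mathbb C[V][\mathbf h]$ or $\mathbb C[T][\boldsymbol\zeta^{\pm1}]$. Put $\epsilon=\mathbf h-h$ or $\boldsymbol\zeta-\zeta$, so that $H/\epsilon$ is the original algebra.

For $\mu\in\Lambda$ let $R_\mu$ be the completion of $S$ at the point $(\mu,\epsilon=0)$. It is a power series ring, hence factorial. Let $K_\mu$ be its fraction field, and put
$$R=\bigoplus_{\mu\in\Lambda}R_\mu,\qquad Z=\Big(\prod_{\mu\in\Lambda}R_\mu\Big)^G\cong R_\mu^{G_\mu}.$$

The exponential map compares the three cases.

**(E1)** The map $(\mu,\mathbf h)\mapsto(e(u\mu),e(u\mathbf h))$ is a $\hat W$-equivariant local isomorphism. By $(*)$ it is injective on $\hat W\lambda$. It pulls $a_\alpha$ and $b_\alpha$ back to $e(u\alpha)-1$ and $e(u(\alpha+\mathbf h))-1$. By $(*)$ again, these are unit multiples of $\alpha$ and $\alpha+\mathbf h$ in every $R_\mu$. So cases (a) and (b) have the same $\Lambda$, $R_\mu$ and $Z$, and the same $a_\alpha$, $b_\alpha$ and $\epsilon$ up to units.

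**(E2)** The local isomorphism $(\mu,\mathbf h)\mapsto(e(\mu),e(\mathbf h))$ identifies $R_\mu$ and $\hat W_\mu$ in case (a) with $R_{e(\mu)}$ and $W_{e(\mu)}$ in case (c). It therefore identifies the rings $Z$ and the ideals $\epsilon Z$. Up to units, it matches the $a_\alpha$ and $b_\alpha$ that vanish at $\mu$ with those that vanish at $e(\mu)$. Here $\xi_i-\xi_j+k$ corresponds to $\xi_i-\xi_j$, so positivity of roots is *not* preserved.

The following facts are linear algebra in case (a), and hence hold in all three cases.

**(L1)** The group $G_\mu$ is finite and acts faithfully on $R_\mu$. For $1\ne g\in G_\mu$, the elements $f-g(f)$, $f\in R_\mu$, have greatest common divisor $a_\alpha$ if $g$ is a reflection $s_\alpha$, and $1$ otherwise.

**(L2)** Only finitely many $b_\alpha$ vanish at $\mu$. These and $\epsilon$ are pairwise non-associate primes of $R_\mu$.

Property (L2) holds for every $h$ because the parameter has been made a variable. By (L1), $Z$ is a complete Noetherian local ring and each $R_\mu$ is finite over it.

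### Pairs

A *pair* $(L,L')$ is a $Z$-module $L$ with a submodule $L'$. A morphism $(L_1,L_1')\to(L_2,L_2')$ is a $Z$-linear map $L_1\to L_2$ taking $L_1'$ into $L_2'$. Finitely generated pairs satisfy the Krull–Schmidt theorem, since idempotents split and endomorphism rings are finite over $Z$. For a family of pairs, $\operatorname{add}$ denotes the category of direct summands of finite direct sums of its members.

Define
$$\delta_\mu=\prod_{\alpha>0,\ b_\alpha(\mu)=0}b_\alpha,\qquad P_\mu=(R_\mu,\delta_\mu R_\mu),\qquad P=\bigoplus_{\mu\in\Lambda}P_\mu .$$

In the polynomial representation of $H$, induced from $t_i\mapsto-1$, the element $D_i=t_i+1$ acts as
$$D_i=\frac{b_i}{a_i}(1-s_i).$$
The same formula defines an action of $H$ on $R$, because $a_i$ divides $f-s_i(f)$ in each $R_\mu$.

This action preserves the pair $P$. Indeed, let $\delta'_\mu$ be $\delta_\mu$ with the factor $b_i$ omitted if present. The family $\delta'=(\delta'_\mu)$ is $s_i$-invariant, since $s_i$ permutes the positive roots other than $\alpha_i$. So $D_i$ maps $\delta'R$ into $b_i\delta'R=\bigoplus\delta_\mu R_\mu$.

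**Proposition 1.** *For each $\mu\in\Lambda$, the action map $H\otimes_SR_\mu\to\operatorname{Hom}(P_\mu,P)$ is bijective.*

*Proof.* By Galois theory, every $Z$-linear map $R_\mu\to R$ is uniquely a finite sum $\sum_{w\in G}c_ww$ with $c_w\in K_{w\mu}$.

Choose a reduced expression for each $w$, and let $D_w$ be the corresponding product of the $D_i$. The $D_w$ form a right $S$-basis of $H$. With $N(w)=\{\alpha>0:w^{-1}\alpha<0\}$, we have
$$D_w=\pm\Big(\prod_{\alpha\in N(w)}\frac{b_\alpha}{a_\alpha}\Big)w+\text{terms of smaller length}.$$
This gives injectivity.

For surjectivity, let $\phi=\sum c_vv$ be a nonzero morphism $P_\mu\to P$. Choose $w$ of maximal length with $c_w\neq0$, and put $\nu=w\mu$. It suffices to prove
$$c_w\prod_{\alpha\in N(w)}a_\alpha\ \in\ B:=\Big(\prod_{\alpha\in N(w)}b_\alpha\Big)R_\nu.\tag{1}$$
For then subtracting a suitable $D_wr$, with $r\in R_\mu$, removes the term $c_ww$ and changes only shorter terms, and we finish by induction.

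Suppose that a single term $cw$ is a morphism. Then $c\in R_\nu$, and $\delta_\nu$ divides $c\,w(\delta_\mu)$. If $\alpha\in N(w)$ and $b_\alpha(\nu)=0$, then $b_\alpha$ divides $\delta_\nu$ but not $w(\delta_\mu)$, by (L2). Hence $c\in B$.

Now take the component $P_\mu\to P_\nu$ of $\phi$, and let $v\ne w$ occur in it. For $f\in R_\mu$, the operation
$$\psi\mapsto\psi\circ f-v(f)\circ\psi$$
preserves morphisms, kills the coefficient of $v$, and multiplies the coefficient of $w$ by $w(f)-v(f)$. Apply it once for each such $v$. By the previous paragraph,
$$c_w\prod_v\big(w(f_v)-v(f_v)\big)\in B\qquad\text{for all choices of }f_v\in R_\mu .$$

Since $R_\nu$ is factorial and $B$ is principal, we may replace each factor by the greatest common divisor of its possible values. By (L1) this is $1$ unless $v=s_\alpha w$ with $\alpha>0$, when it is $a_\alpha$. In that case $\ell(s_\alpha w)\le\ell(w)$, so $\alpha\in N(w)$. Distinct $v$ give distinct $\alpha$, and (1) follows. ∎

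Write $\mathcal O_\Lambda$ for the summand of category $\mathcal O$ of $H/\epsilon$ belonging to $\Lambda$.

**Corollary 2.** *Up to equivalence, $\mathcal O_\Lambda$ depends only on $Z$, the ideal $\epsilon Z$ and the pairs $P_\mu$. If $Q$ is a pair with $\operatorname{add}(Q)=\operatorname{add}(P_\mu:\mu\in\Lambda)$, then*
$$\mathcal O_\Lambda\simeq(\operatorname{End}(Q)/\epsilon)\text{-mof}.$$

*Proof.* By Proposition 1, the ring $\mathcal E=\bigoplus_{\mu,\nu}\operatorname{Hom}(P_\mu,P_\nu)$ equals $H\otimes_SR$. Its product is determined by those of $H$ and $R$ and the rule
$$fD_i=D_i\,s_i(f)+D_i(f)\qquad(f\in R),\tag{2}$$
where $D_i(f)=b_i(f-s_if)/a_i\in R$.

Let $M$ be an $H$-module that is the sum of its generalized weight spaces at the points of $\Lambda$. Then $R$ acts on $M$. Rule (2) holds on $M$ for $f\in S$. On a given vector, both sides depend on only finitely many Taylor coefficients of $f$ at finitely many points. By the Chinese remainder theorem, (2) therefore holds for all $f\in R$, and $M$ is an $\mathcal E$-module.

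Conversely, $H$ acts on $\mathcal E$ from the left, and hence on any $\mathcal E$-module $M=\bigoplus1_\mu M$. Thus $\mathcal O_\Lambda$ is the category of such $\mathcal E$-modules that are finitely generated and killed by $\epsilon$ and by a power of the maximal ideal of $Z$. This proves the first claim.

An $\mathcal E$-module $M=\bigoplus1_\mu M$ is the same thing as an additive functor from $\operatorname{add}(P_\mu:\mu\in\Lambda)$ to abelian groups, and so the same thing as an $\operatorname{End}(Q)$-module. This Morita equivalence is $Z$-linear and preserves finite generation. Since $\operatorname{End}(Q)$ is finite over the local ring $Z$, the modules just described correspond exactly to the finite-dimensional modules killed by $\epsilon$. ∎

## 3. The Schur algebra

In this section and the next we are in case (c), so $R=S\otimes_{S^W}Z$.

An *arrow* is an element $(i,j)$ of $\{1,\dots,n\}^2$ with $i\ne j$. Put $b_{ij}=\boldsymbol\zeta y_i-y_j$, a unit multiple of $b_{\xi_i-\xi_j}$. For a set $E$ of arrows put
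$$b_E=\prod_{(i,j)\in E}b_{ij},\qquad P(E)=(R,b_ER)=\bigoplus_{m\in\Lambda}P(E)_m .$$
Each $w\in W$ gives an isomorphism
$$P(E)_m\cong P(wE)_{wm}.\tag{3}$$

Call the orbits of $W_J$ on $\{1,\dots,n\}$ *blocks*. Let $E_J$ be the set of arrows $(i,j)$ with $i<j$ in different blocks. Thus $P=P(E_\emptyset)$. Define
$$Q_J=(R^{W_J},\,b_{E_J}R^{W_J}),\qquad Q=\bigoplus_JQ_J .$$
As $R$ is free over $R^{W_J}$, we have
$$P(E_J)\cong Q_J^{\oplus|W_J|}.\tag{4}$$

**Proposition 3.** $\mathcal S_{e(\lambda)}(e(h))\simeq(\operatorname{End}(Q)/\epsilon)\text{-mof}$.

*Proof.* **Step 1: base change.** The algebra $H$ has an anti-automorphism fixing $S$ and the $t_i$. So we may define the Schur algebra using the right modules $x_JH$.

In the Iwahori–Matsumoto basis, the equations $t_jx=\boldsymbol\zeta x$ for $j\in J$ say that the coefficients of $x$ are constant on cosets $W_Jw$. Their solution space is therefore $x_JH$. Hence $\operatorname{Hom}_H(x_KH,x_JH)=x_JH\cap Hx_K$ has the double coset sums as a basis. The same holds for $H/\epsilon$, so forming the Schur algebra commutes with setting $\epsilon=0$.

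It also commutes with the flat base change $S^W\to Z$. By Proposition 1, $\hat H:=H\otimes_{S^W}Z$ equals $\operatorname{End}(P)$. It remains to find an isomorphism of $Z$-algebras
$$\operatorname{End}(Q)\cong\operatorname{End}_{\hat H}\Big(\bigoplus_Jx_J\hat H\Big).$$

**Step 2: $x_J\hat H\cong\operatorname{Hom}(P,Q_J)$.** We have $b_{j,j+1}-b_{j+1,j}=(1+\boldsymbol\zeta)(y_j-y_{j+1})$. So the equation $t_jf=\boldsymbol\zeta f$ says that $f/b_{j,j+1}$ is $s_j$-invariant.

Let $d$ be the product of the $b_{ij}$ over $i<j$ in the same block, so that $b_{E_\emptyset}=d\,b_{E_J}$. For $j\in J$ the element $d/b_{j,j+1}$ is $s_j$-invariant. Hence $f\in R$ satisfies $t_jf=\boldsymbol\zeta f$ for all $j\in J$ exactly when $f/d$ is $W_J$-invariant.

In that case the denominator of $f/d$ divides both $d$ and its image under the longest element of $W_J$. These are coprime by (L2), so $f/d\in R^{W_J}$. Thus multiplication by $d$ identifies $Q_J$ with the subpair of $P$ on which $t_j=\boldsymbol\zeta$ for all $j\in J$. Therefore
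$$\operatorname{Hom}(P,Q_J)=\{x\in\hat H:t_jx=\boldsymbol\zeta x\text{ for }j\in J\}=x_J\hat H .$$

**Step 3: full faithfulness.** We show that the natural map
$$\Phi:\operatorname{Hom}(Q_K,Q_J)\to\operatorname{Hom}_{\hat H}\big(\operatorname{Hom}(P,Q_K),\operatorname{Hom}(P,Q_J)\big)$$
is bijective. Both sides are torsion-free over $Z$.

Suppose that $\iota:Q_K\to P$ and $\pi:P\to Q_K$ satisfy $\pi\iota=z$, with $0\neq z\in Z$. If $\Phi(\psi)=0$, then $z\psi=\psi\pi\iota=0$, so $\Phi$ is injective. For $\theta$ in the target and $\phi:P\to Q_K$, we have $\theta(\pi)\iota\phi=\theta(\pi\iota\phi)=z\theta(\phi)$. So $z\theta=\Phi(\theta(\pi)\iota)$ lies in the image.

There are two such factorizations.

- Let $\iota$ be the embedding of Step 2, and let $\pi=x_K$. This gives $z_1=\sum_{w\in W_K}\boldsymbol\zeta^{\ell(w)}$.
- Let $\iota:R^{W_K}\to R$ be multiplication by $z_2=\prod_{i\ne j}b_{ij}$, and let $\pi$ be the average over $W_K$. This gives $z_2$.

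The element $z_1$ is a unit times a power of $\epsilon$. By (L2), $z_1$ and $z_2$ are coprime in each $R_m$.

Given $\theta$, write $z_i\theta=\Phi(\psi_i)$. Then $z_2\psi_1=z_1\psi_2$. View $Q_J$ inside $P$, whose two components are free $R$-modules. Coprimality shows that $\psi_1/z_1$ is a morphism $Q_K\to Q_J$. Its image under $\Phi$ is $\theta$. ∎

## 4. Hessenberg pairs

**Lemma 4 (modular law).** *Let $s=s_r\in W$, and let $E$ be an $s$-stable set of arrows. Let $\gamma\notin E$ be an arrow with exactly one end in $\{r,r+1\}$. Then*
$$P(E\cup\{\gamma\})^{\oplus2}\cong P(E)\oplus P(E\cup\{\gamma,s\gamma\}).$$

*Proof.* Put $b=b_\gamma$ and $b'=s(b)$. Each has the form $cy_r+c'$ with $c,c'\in R^s$ and $c$ a unit. So $\{1,b\}$ and $\{1,b'\}$ are both bases of $R$ over $R^s$. This gives compatible decompositions
$$R=R^s\oplus bR^s,\qquad b_EbR=b_Ebb'R^s\oplus b_EbR^s .$$
Hence
$$P(E\cup\{\gamma\})\cong(R^s,b_Ebb'R^s)\oplus(R^s,b_ER^s).$$
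Finally, $(R,cR)\cong(R^s,cR^s)^{\oplus2}$ for every $c\in R^s$. ∎

A *Hessenberg function* is a nondecreasing map $p$ from $\{1,\dots,n\}$ to itself with $p(i)\ge i$. Put $E_p=\{(i,j):j>p(i)\}$.

**Proposition 5.** *For every Hessenberg function $p$, the pair $P(E_p)$ lies in $\operatorname{add}(Q)$.*

*Proof.* Fix an indecomposable pair not in $\operatorname{add}(Q)$, and let $F(E)$ be its multiplicity in $P(E)$. We must show that $F(E_p)=0$. Put
$$U=\{k<n:p(k)<p(k+1)\},\qquad U'=\{p(1),\dots,p(n)\}\setminus\{n\}.$$
These sets have the same size. View $E_p$ as a $0$–$1$ matrix. Rows $k$ and $k+1$ differ exactly when $k\in U$, and columns $k$ and $k+1$ differ exactly when $k\in U'$. Call the elements of $U\cup U'$ *cuts*. We use induction on $\sum_{k\text{ a cut}}(n-k)$.

If $U=U'$, the cuts divide $\{1,\dots,n\}$ into intervals, and $p$ sends each interval to its right endpoint. Then $E_p$ is some $E_J$, and (4) gives $F(E_p)=0$.

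Otherwise let $k=\max(U\setminus U')$. Let $k'<k<k''$ be the neighbours of $k$ in $U\cup U'\cup\{0,n\}$. Consider the integer intervals
$$A=(k',k''],\qquad C=(p(k),p(k+1)],$$
of sizes $M$ and $N$. Since $p(k)\in U'$ and $k\notin U'$, the number $p(k)$ is a cut greater than $k$. So $A$ lies to the left of $C$.

An integer strictly between $p(k)$ and $p(k+1)$ is not in $U'$. By the maximality of $k$, it is not a cut at all. Thus the rows indexed by $C$ are all equal, and so are the columns indexed by $C$. The columns indexed by $A$ are equal, and the rows indexed by $A$ differ only in the columns $C$. Hence
$$E^0=E_p\setminus(A\times C)$$
is stable under permutations of $A$ and under permutations of $C$.

Let $\omega$ be a word with $M$ letters $\mathsf a$ and $N$ letters $\mathsf c$. Label these letters, from left to right, by the elements of $A$ and of $C$ respectively. Define
$$E^\omega=E^0\cup\{(i,j)\in A\times C:\ i\text{ precedes }j\text{ in }\omega\},\qquad F(\omega)=F(E^\omega).$$
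The word $\mathsf a^{k-k'}\mathsf c^N\mathsf a^{k''-k}$ gives $E_p$. If two adjacent equal letters have labels $r$ and $r+1$, then $E^\omega$ is $s_r$-stable. So Lemma 4 gives
$$2F(\cdots\mathsf{aca}\cdots)=F(\cdots\mathsf{caa}\cdots)+F(\cdots\mathsf{aac}\cdots),$$
$$2F(\cdots\mathsf{cac}\cdots)=F(\cdots\mathsf{cca}\cdots)+F(\cdots\mathsf{acc}\cdots).$$

These are the relations saying that $\mathsf z=\mathsf{ca}-\mathsf{ac}$ commutes with $\mathsf a$ and $\mathsf c$. So $F$ defines a linear form on the bidegree $(M,N)$ part of the algebra $\mathbb Q\langle\mathsf a,\mathsf c\rangle/(\mathsf z\text{ central})$. That part is spanned by the elements
$$\mathsf z^r\mathsf a^{M-r}\mathsf c^{N-r}=\frac{(M-r)!}{M!}\,(\operatorname{ad}\mathsf c)^r(\mathsf a^M)\,\mathsf c^{N-r},\qquad 0\le r\le\min(M,N).$$
It is therefore spanned by the words $\mathsf c^j\mathsf a^M\mathsf c^{N-j}$, $0\le j\le N$.

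For such a word $E^\omega=E_{p'}$, where $p'$ is the Hessenberg function equal to $p(k)+j$ on $A$ and to $p$ elsewhere. Passing from $p$ to $p'$ removes the cut $k$ and creates at most one new cut, namely $p(k)+j>k$. By induction $F$ vanishes on all these words. Hence $F(E_p)=0$. ∎

## 5. Proof of the theorem

Order $\mathbb C$ lexicographically, by real part and then imaginary part. In this section $P_\mu$ denotes the pair of case (a). By (E2), it is a pair over the same ring $Z$ as $Q$.

**Proposition 6.** *If $h\ge0$, then $\operatorname{add}(P_\mu:\mu\in\hat W\lambda)=\operatorname{add}(Q)$.*

*Proof.* Let $\tilde\Lambda=\{\mu\in\mathbb C^n:e(\mu)\in We(\lambda)\}$, so that $\hat W\lambda=\tilde\Lambda\cap V$. For $\mu\in\tilde\Lambda$ put
$$v_i=\mu_i+i/n,\qquad E(\mu)=\{(i,j):v_j-v_i>h\},\qquad \tilde P_\mu=P(E(\mu))_{e(\mu)} .$$

The element $b_{ij}$ is a unit at $e(\mu)$ unless $k=\mu_j-\mu_i-h$ is an integer. When $k$ is an integer, call the arrow $(i,j)$ *relevant*. We then have $v_j-v_i-h=k+(j-i)/n$. So a relevant arrow lies in $E(\mu)$ exactly when the affine root $\xi_i-\xi_j+k$ is positive. By (E2),
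$$P_\mu\cong\tilde P_\mu\qquad\text{for }\mu\in\hat W\lambda .$$

The bijection $\mu\mapsto(\mu_n+1,\mu_1,\dots,\mu_{n-1})$ of $\tilde\Lambda$ permutes the $v_i$ cyclically and adds $1/n$ to each. By (3) it preserves the isomorphism class of $\tilde P_\mu$. It also raises the integer $\sum\mu_i$ by one. Hence every $\tilde P_\mu$ is isomorphic to some $P_{\mu'}$ with $\mu'\in\hat W\lambda$. It remains to compare the $\tilde P_\mu$ with $Q$.

*Each $\tilde P_\mu$ lies in $\operatorname{add}(Q)$.* Relabel the indices so that the $v_i$ are nondecreasing. Then $E(\mu)$ becomes $E_p$, where
$$p(i)=\max\{j:v_j\le v_i+h\}.$$
This is a Hessenberg function because $h\ge0$. Apply (3) and Proposition 5.

*Each $Q_J$ lies in $\operatorname{add}(\tilde P_\mu:\mu\in\tilde\Lambda)$.* Assume first that $h>0$. By (4) it suffices to show that each $P(E_J)_m$ is isomorphic to some $\tilde P_\mu$.

Write $m=e(\nu)$ with $0\le\operatorname{Re}\nu_i<1$. By (3), applied to an element of $W_J$, we may assume that $\nu$ is nonincreasing on each block. Take a large integer $L$, and put $\mu_i=\nu_i+rL$ for $i$ in the $r$-th block. Then $e(\mu)=m$, and $E(\mu)$ and $E_J$ contain the same arrows between different blocks.

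Let $(i,j)$ be a relevant arrow inside a block. The integer $k=\nu_j-\nu_i-h$ is less than $1$, so $k\le0$. If $k=0$, then $\nu_j>\nu_i$, so $j<i$. In either case $(i,j)\notin E(\mu)$. Thus $E(\mu)$ and $E_J$ contain the same relevant arrows, and $\tilde P_\mu=P(E_J)_m$.

If $h=0$, this argument still applies to $J=\emptyset$, where there are no arrows inside blocks. That case suffices: the element $z_1$ in the proof of Proposition 3 is now a unit, so every $Q_J$ is a summand of $P(E_\emptyset)$. ∎

**Proof of part 1.** For $h\ge0$, Corollary 2, Proposition 6 and Proposition 3 give
$$\mathcal O_\lambda(\mathbf H'_h)\simeq(\operatorname{End}(Q)/\epsilon)\text{-mof}\simeq\mathcal S_{e(\lambda)}(e(h)).$$

Both outer categories are unchanged, up to equivalence, when $h$ is replaced by $-h$. On the left, $t_i\mapsto-t_i$ gives an isomorphism $\mathbf H'_h\cong\mathbf H'_{-h}$ fixing $\mathbb C[V]$.

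On the right, conjugate the faithful polynomial representation by the longest element of $W$. This gives an isomorphism $\underline{\mathbf H}_\zeta\cong\underline{\mathbf H}_{\zeta^{-1}}$ with
$$y_i\mapsto y_{n+1-i},\qquad t_i-\zeta\mapsto\zeta(t_{n-i}-\zeta^{-1}).$$
It fixes $\mathbb C[T]^W$ and matches the induced modules defining the two Schur algebras. So part 1 holds for all $h$. ∎

**Proof of part 2.** By (E1), cases (a) and (b) have the same $Z$, the same ideal $\epsilon Z$ and the same pairs $P_\mu$. Corollary 2 gives
$$\mathcal O_{e(u\lambda)}(\mathbf H_{e(uh),e(u)})\simeq\mathcal O_\lambda(\mathbf H'_h).$$
Now apply part 1. ∎

## References

[AN] A. Abreu, A. Nigro, *Chromatic symmetric functions from the modular law*, arXiv:2006.00657.

[Ch] I. Cherednik, *Double affine Hecke algebras*, LMS Lecture Note Series 319, 2005.

[Cr] D. Crișan, *Convolution algebras associated to representations*, arXiv:2606.19783.

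[DFO] Yu. Drozd, V. Futorny, S. Ovsienko, *Harish-Chandra subalgebras and Gelfand–Zetlin modules*, in *Finite-dimensional algebras and related topics*, Kluwer, 1994.

[GKV] V. Ginzburg, M. Kapranov, E. Vasserot, *Residue construction of Hecke algebras*, Adv. Math. 128 (1997).

[GP1] M. Guay-Paquet, *A modular relation for the chromatic symmetric functions of (3+1)-free posets*, arXiv:1306.2400.

[GP2] M. Guay-Paquet, *Divided difference operators for Hessenberg representations*, arXiv:2507.05614.

[KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

[Li] W. Liu, *Knizhnik–Zamolodchikov functor for degenerate double affine Hecke algebras: algebraic theory*, Represent. Theory 26 (2022).

[Lu] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).

[MS] V. Miemietz, C. Stroppel, *Affine quiver Schur algebras and $p$-adic $GL_n$*, arXiv:1601.07323.

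[PS] M. Precup, E. Sommers, *Perverse sheaves, nilpotent Hessenberg varieties, and the modular law*, arXiv:2201.13346.

[Va1] E. Vasserot, *Affine quantum groups and equivariant K-theory*, Transform. Groups 3 (1998).

[Va2] E. Vasserot, *Induced and simple modules of double affine Hecke algebras*, Duke Math. J. 126 (2005).

[VV] M. Varagnolo, E. Vasserot, *From double affine Hecke algebras to quantized affine Schur algebras*, Int. Math. Res. Not. (2004).

[W1] B. Webster, *Weighted Khovanov–Lauda–Rouquier algebras*, arXiv:1209.2463.

[W2] B. Webster, *On graded presentations of Hecke algebras and their generalizations*, arXiv:1305.0599.

[W3] B. Webster, *Representation theory of the cyclotomic Cherednik algebra via the Dunkl–Opdam subalgebra*, New York J. Math. 25 (2019).
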